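\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\1{{\bf 1}}
\def\e{\varepsilon}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newcommand\fdem{$\Box$}
\newcommand\pf{\noindent{\sl Proof.} }

\begin{document}
\begin{frontmatter}
\title{Ruin Probabilities with Investments: Exact Solution, All Time Horizons, Density of the Ruin Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an insurance company whose reserve has jumps of both signs and is invested in an asset following a geometric Brownian motion. Let the claims be exponential and let the upward jumps have a moment of some positive order. We express the ruin probability and the Laplace transform of the ruin time through solutions of a second order ordinary differential equation. This determines the constant in the power law of Kabanov and Pukhlyakov. We then find the exact asymptotics of the ruin probability for large initial capital, uniformly over all time horizons and for any volatility. A local version holds for the density of the ruin time. For horizons at least of the order of the logarithm of the capital, moment conditions on the jumps suffice.
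\end{abstract}
\end{frontmatter}

\section{Introduction}

Risky investments change the nature of the ruin problem. Suppose that the reserve is held in a stock with mean return $a$ and volatility $\sigma$, and put $\beta:=2a/\sigma^2-1$. For light-tailed jumps, the probability $\Psi(u)$ of ultimate ruin decays as $u^{-\beta}$ in the initial capital $u$ if $\beta>0$, and it equals one if $\beta\le0$, see \cite{FrKP}, \cite{PZ}, \cite{KP}. Kabanov and Pukhlyakov \cite{KPu} treated a company with life and non-life branches and exponential jumps of both signs. Their main theorem says that $\Psi(u)\sim Ku^{-\beta}$ for some $K>0$ if $\beta>0$, and that $\Psi\equiv1$ otherwise.

The power law is now known in much greater generality from the implicit renewal theory, see \cite{Go}, \cite{Ny}, \cite{Pa02}, \cite{BKM} and, for the Sparre Andersen model, \cite{Pr}. That theory expresses $K$ through the unknown distribution itself. Among analytic results, the non-life model with exponential claims is solved in Heun functions in \cite{PRY}. The mixed model is studied by the Laplace transform in \cite{An}, and for Erlang jumps \cite{Yu} gives a complete expansion of $\Psi$ up to an undetermined factor.

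Ultimate ruin says nothing about a given planning period, and when $\beta\le0$ it does not even distinguish between initial capitals. So one needs the probability $\Psi(u,T)$ of ruin by time $T$. The closest results concern horizons proportional to $\ln u$ under conditions corresponding to $\beta>0$. Logarithmic asymptotics are given in \cite{Ny}, \cite{BKM}. Exact ones for discrete-time perpetuities are due to Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ}, with pointwise and multivariate versions in \cite{BDZ} and \cite{MX}. It is also shown in \cite{BCDZ}, \cite{BDZ} that the formula suggested by random walks can fail for late passage times.

Our main result (Theorem \ref{main}) strengthens the theorem of \cite{KPu} in two ways, and the upward jumps in it need not be exponential. It gives $\Psi(u)$ and $K$ exactly. It also gives an asymptotic equivalent of $\Psi(u,T)$ which is uniform in $T\in]0,\infty]$, for every real $\beta$. Both assertions of \cite{KPu} are contained in the case $T=\infty$. Theorem \ref{dens} does the same for the density of the ruin time, so that in the model of \cite{KPu} the probability of ruin in any set of dates is found with a uniformly vanishing relative error. Logarithmic and longer horizons are treated for general jumps (Theorem \ref{gen}). Shorter horizons are treated only for exponential claims.

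The tools are classical: Laplace's contour method, a construction modelled on the Jost solutions of scattering theory, Markov renewal equations and Fourier inversion. Second order equations like (\ref{ode}) are known for transforms of perpetuities, see \cite{Pa93}.

\section{The model}

Let $W$ be a Wiener process and let $P_t=ct+\sum_{i\le N_t}\xi_i$ be an independent compound Poisson process with drift, with jump instants $T_n$ and L\'evy measure $\Pi$. The intensities of downward and upward jumps are $\alpha_1$ and $\alpha_2$, and $\alpha:=\alpha_1+\alpha_2>0$. The sizes of downward jumps are called claims. The reserve solves $dX_t=X_t(a\,dt+\sigma dW_t)+dP_t$, $X_0=u>0$, that is,
$$
X_t=X^u_t=S_t\Big(u+\int_0^tS_s^{-1}dP_s\Big),\qquad S_t:=e^{\kappa t+\sigma W_t},\quad \kappa:=a-\sigma^2/2 .
$$
We always assume that $\sigma>0$, that $\E|\xi_1|^\e<\infty$ for some $\e\in]0,1]$, that $P$ is not increasing, and that $\alpha_1\alpha_2>0$ in the case $c=0$. All this holds in the main theorem of \cite{KPu}, where jumps of both signs are present.

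Put $\tau=\tau^u:=\inf\{t:X_t^u\le0\}$, $\Psi(u,T):=\P(\tau\le T)$ and
$$
\Psi(u)=\Psi(u,\infty):=\P(\tau<\infty),\qquad \phi(u,q):=\E[e^{-q\tau};\tau<\infty].
$$
The function $\Psi(u)$ is strictly positive and non-increasing. By L\'evy's 0--1 law,
\begin{equation}\label{01}
\Psi(X_t)\to0\quad\hbox{a.s. on }\{\tau=\infty\}.
\end{equation}

We have two goals:

1) to calculate $\phi$, and hence $\Psi(u)$, for exponential claims;

2) to describe the law of $\tau^u$ as $u\to\infty$ on the whole time axis.

\smallskip\noindent
{\bf Notations.} We write $C$ for positive constants which may vary from line to line, $\cN$ for the standard normal distribution function, and $n_t$ for the density of $\sigma W_t$. Put
$$
\beta:=\frac{2\kappa}{\sigma^2},\qquad \psi(p):=\ln\E S_1^{-p}=\frac{\sigma^2}2p(p-\beta),\qquad p(u,t):=\frac\beta2+\frac{\ln u}{\sigma^2t}.
$$
Thus $t\psi'(p(u,t))=\ln u$ and
\begin{equation}\label{tilt}
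n_t(x+\kappa t)=e^{t\psi(p)-px}n_t(x-t\psi'(p)).
\end{equation}
By $\psi^{-1}$ we mean the branch with $\Re\psi^{-1}\ge\beta/2$. Whenever the limit exists,
$$
K(p):=\lim_{u\to\infty}u^p\phi(u,\psi(p)),\qquad p\ge\beta/2 .
$$
The time at which $\ln S$ first reaches $-x<0$ has the (possibly defective) density $h_0(x,t):=(x/t)n_t(x+\kappa t)$. Its Laplace transform at $\psi(p)$, $p\ge\beta/2$, is $e^{-px}$. For $u>1$,
$$
\Psi_0(u,T):=\int_0^Th_0(\ln u,t)dt=\cN\Big(\frac{-\kappa T-\ln u}{\sigma\sqrt T}\Big)+u^{-\beta}\cN\Big(\frac{\kappa T-\ln u}{\sigma\sqrt T}\Big),
$$
and $\Psi_0(u,\infty)=u^{-\beta^+}$. Between jumps, $X$ moves as the diffusion $Y$ with the generator $\cL^0w(u):=\frac12\sigma^2u^2w''(u)+(au+c)w'(u)$. The generator of $X$ is $\cL w(u):=\cL^0w(u)+\int(w(u+y)-w(u))\Pi(dy)$.

\smallskip
When $\alpha_1>0$ and the claims are exponential, we take their mean as the monetary unit. For $p>0$, $p\ge\beta$, consider in the half-plane $\Re s>0$ the equation
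\begin{equation}\label{ode}
\tfrac12\sigma^2s^2v''+(\sigma^2-a)sv'+(\Lambda(s)-\psi(p))v=0,
\end{equation}
where
$$
\Lambda(s):=-cs+\frac{\alpha_1s}{1-s}+\int_{]0,\infty[}(e^{-sy}-1)\Pi(dy).
$$
For exponential upward jumps its coefficients are rational. Let $v_0$ be the solution with $v_0(s)\sim s^p$ as $s\to0$, defined outside the cut $[1,\infty[$. Let $v_1$ be the solution holomorphic at $1$ with $v_1(1)=0$, $v_1'(1)=1$. For $x>0$ put
\begin{align*}
U_0(x)&:=\Re\int_0^{\infty e^{i\pi/4}}\frac{e^{-sx}v_0(s)}{s(1-s)}ds,\\
U_1(x)&:=\frac{\sigma^2}{2\alpha_1}e^{-x}+\int_1^\infty\frac{e^{-sx}v_1(s)}{s(s-1)}ds,\qquad \Delta:=U_0U_1'-U_0'U_1 .
\end{align*}

\begin{theo}\label{main}
Let $\alpha_1>0$ and let the claims be exponential with mean one.

(i) For $p>0$, $p\ge\beta$, the function $\Delta$ does not vanish, the limits
$$
k_0(p):=\lim_{x\downarrow0}\frac{U_1'(x)}{\Delta(x)},\qquad k_1(p):=-\lim_{x\downarrow0}\frac{U_0'(x)}{\Delta(x)}
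$$
exist and are finite, and for all $u>0$
\begin{equation}\label{exact}
\phi(u,\psi(p))=k_0(p)(U_0+U_0')(u)+k_1(p)(U_1+U_1')(u).
\end{equation}
Moreover, $K(p)=\Gamma(p)k_0(p)>0$. In particular, if $\beta>0$, then (\ref{exact}) with $p=\beta$ is $\Psi(u)$, and $\Psi(u)\sim\Gamma(\beta)k_0(\beta)u^{-\beta}$. If $\beta\le0$, then $\Psi\equiv1$ and $K(0)=1$.

(ii) The function $R(p):=\psi'(p)k_0(p)$ tends to $\alpha_1$ as $p\to\infty$. For every real $\beta$, uniformly in $T\in]0,\infty]$ as $u\to\infty$, we have with $p=p(u,T)\vee\beta^+$
$$
\Psi(u,T)=(1+o(1))\times\begin{cases}
K(p)\Psi_0(u,T),&p\le\beta^++1,\\[1mm]
R(p)\int_0^T\E e^{-uS_t}dt,&p>\beta^++1.
\end{cases}
$$
\end{theo}

For general jumps, let $\cI:=]-r_2,r_1[$, where $r_1$ and $r_2$ are the suprema of the orders of finite moments of $\xi_1^-$ and $\xi_1^+$. The reserve can reach any positive point within unit time and before ruin, so the finiteness of $\phi(u,q)$ does not depend on $u$. Put
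$$
p_0:=\inf\{p\ge\beta/2:\ \phi(1,\psi(p))<\infty\}\in[\beta/2,\beta^+].
$$
Let $\nu:=0$ if $\phi(1,\psi(p_0))<\infty$ and $\nu:=1$ otherwise. We also need
\begin{equation}\label{h1}
\begin{split}
h_1(x,t)&:=\int_0^\infty e^{p_0y}h_0(x+y,t)dy\\
&\phantom{:}=\sigma^2n_t(x+\kappa t)+\psi'(p_0)\int_0^\infty e^{p_0y}n_t(x+y+\kappa t)dy.
\end{split}
\end{equation}
By (\ref{tilt}), the last integral is $e^{t\psi(p_0)-p_0x}\cN((t\psi'(p_0)-x)/(\sigma\sqrt t))$.

\begin{theo}\label{gen}
(i) The limit $K(p)$ exists for $p\in\cI$, $p>p_0$. The function $m(p):=(p-p_0)^\nu K(p)$ extends to a strictly positive analytic function on $\cI\cap[p_0,\infty[$. If $p_0\in\cI$ and $p_0>\beta/2$, then $\nu=1$.

(ii) For $u\ge1$ the law of $\tau^u$ has a continuous density $f(u,\cdot)$ on $]0,\infty[$, and
\begin{equation}\label{loc}
f(u,t)=m(p(u,t)\vee p_0)\,h_\nu(\ln u,t)(1+o(1)),\qquad u\to\infty,
\end{equation}
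uniformly over all $t$ for which $p(u,t)\vee p_0$ lies in a fixed compact subset of $\cI$.

(iii) Let $\beta^+<\bar p<r_1$. Then, uniformly in $T\in[\ln u/\psi'(\bar p),\infty]$,
$$
\Psi(u,T)=K(p(u,T)\vee\beta^+)\Psi_0(u,T)(1+o(1)),\qquad u\to\infty.
$$
If $\beta\le0$, then $\Psi\equiv1$ and $K(0)=1$.
\end{theo}

\begin{theo}\label{dens}
In the setting of Theorem \ref{main} suppose that $r_2>-\beta/2$, which is automatic for $\beta\ge0$ and for exponential upward jumps. With $p=p(u,t)$ put
$$
\tilde f(u,t):=\begin{cases}
m(p\vee p_0)h_\nu(\ln u,t),&p\le\beta^++1,\\
R(p)\E e^{-uS_t},&p>\beta^++1.
\end{cases}
$$
Then $\sup_{t>0}|f(u,t)/\tilde f(u,t)-1|\to0$ as $u\to\infty$.
\end{theo}

\noindent{\sl Remark.} For $T=\infty$, Theorem \ref{gen}(iii) is known. The bound $r_1$ in it cannot be increased: ruin at the first jump gives $\phi(u,q)\ge C^{-1}\P(\xi_1\le-2u)$ for large $u$, so that $K(p)$ cannot be finite for $p>r_1$.

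\section{Large capital: the exterior problem}\label{ext}

In Sections \ref{ext}--\ref{long} the jumps are general. Fix $p_1\in\cI$ with $p_1\ge p_0$. Put $q_1:=\psi(p_1)$, $z:=p-\beta/2$ and $z_1:=p_1-\beta/2\ge0$. Take $\delta\in]0,1/4]$ so small that $p_1^++5\delta<r_1$, $p_1^-+5\delta<r_2$, and $\delta<z_1$ if $z_1>0$. Let $\gamma:=p_1-\delta$ and
$$
\cO:=\{p\in\mathbb C:\ \Re p>\gamma,\ \Re\psi(p)>q_1-\delta\}.
$$
This set is connected, contains $[p_1,\infty[$, and $|\Im p|\le|\Re p|+C$ on it. The ratio $(1+(v+y)^+)/(1+v)$ lies between $1/(1+y^-)$ and $1+y^+$. Hence, for $\gamma'=0$ and for $|\gamma'-p_1|\le5\delta$,
\begin{equation}\label{J}
\int(1+(v+y)^+)^{-\gamma'}\Pi(dy)\le C(1+v)^{-\gamma'},\qquad v>0.
\end{equation}
For $b>0$ let $\tau_b:=\inf\{t:X_t\le b\}$. For a Borel function $g$ on $]-\infty,b]$ put $[g]:=|g(b)|+\int_0^b|g(x)|dx+\sup_{x\le0}|g(x)|$.

\begin{lemm}\label{H}
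For a sufficiently large $b>1$ there are linear operators $H_p$, holomorphic in $p\in\cO$, which map functions with $[g]<\infty$ to functions on $]b,\infty[$ and have the following properties.

(a) $|H_pg(u)|\le C[g]u^{-\gamma}$. If $\Re p\ge p_1+\delta'$, where $0<\delta'\le\delta$, then $|H_pg(u)|\le C[g]u^{-p_1-\delta'}$.

(b) The functions $u^pH_pg(u)$ are bounded and converge as $u\to\infty$, uniformly for $[g]\le1$ and $p\in\cO$, $|p-p_1|<\delta$. For $g=\1_{\{b\}}$ and $p=p_1$ the limit is strictly positive.

(c) $H_pg(u)=\E[e^{-\psi(p)\tau_b}g(X^u_{\tau_b});\tau_b<\infty]$ for all large real $p$.
\end{lemm}

\pf For functions on $]b,\infty[$ we use the norms
$$
\|w\|:=\sup_{u>b}(u/b)^\gamma(|w(u)|+u|w'(u)|),\qquad\|s\|_1:=\int_b^\infty(v/b)^{p_1+2\delta}|s(v)|\frac{dv}v .
$$
With $x=\ln(u/b)$ put
$$
G_ps(u):=\frac1{\sigma^2}\int_0^\infty e^{-\beta(x-y)/2}\Big(\int_{|x-y|}^{x+y}e^{-zr}dr\Big)s(be^y)dy .
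$$
The function $w=G_ps$ vanishes at $b$ and solves $\psi(p)w-\frac12\sigma^2u^2w''-auw'=s$ a.e. In the inner integral, $|e^{-zr}|\le e^{-z_1(x-y)+\delta(x+y)}$, and the interval has length at most $2y$. So the kernel and its derivative in $x$ are bounded by $Ce^{-\gamma x+(p_1+2\delta)y}$. Therefore $G_p$ is holomorphic and $\|G_ps\|\le C\|s\|_1$ with $C$ independent of $b$ and $p$.

Extend $w$ by zero to $]-\infty,b]$ and put
$$
\cA w(v):=cw'(v)+\int(w(v+y)-w(v))\Pi(dy),\qquad v>b.
$$
Let $\|w\|\le1$. The quantity $(v/b)^\gamma|w(v+y)-w(v)|$ is at most $C(y/v)^{\gamma^-}$ for $y>v/2$ and at most $C|y|^{\gamma^+}$ for $y<-v/2$. For $|y|\le v/2$ it is at most $C|y|/v$, unless $v+y\le b$. In that last case $v\le2b$ and the quantity is at most $1$. By the choice of $\delta$,
$$
|\cA w(v)|\le C(v/b)^{-\gamma}\big(v^{-4\delta}+\1_{\{v\le2b\}}\Pi(]-\infty,b-v])\big).
$$
Integrating, we get $\|\cA w\|_1\le Cb^{-4\delta}\|w\|$ with $C$ independent of $b$. Thus $\cA G_p$ has norm at most $1/2$ when $b$ is large.

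Let $e_p(u):=(u/b)^{-p}$. The norm $\|\cA e_p\|_1$ is bounded on $\cO$. Indeed, if $\Re p\le p_1+3\delta$, then $\|e_p\|=1+|p|$ is bounded. Otherwise the integral term of $\cA e_p$ is $O(v^{-p_1-3\delta})$ by (\ref{J}), and $\|e_p'\|_1\le|p|/(\Re p+1-p_1-2\delta)\le C$. Next, put $s_g(v):=\int g(v+y)\1_{\{v+y\le b\}}\Pi(dy)$. By the Fubini theorem,
$$
\|s_g\|_1\le C_b[g]\int(1+y^-)^{p_1^++2\delta}\Pi(dy).
$$
We define
$$
H_pg:=g(b)e_p+G_ps,\qquad s:=(I-\cA G_p)^{-1}(g(b)\cA e_p+s_g).
$$
Then $\|s\|_1\le C[g]$, which gives the first bound in (a). For the second, note that the kernel of $G_p$ is then at most $Cye^{-(p_1+\delta')(x-y)}$.

The kernel multiplied by $e^{px}$ is $\sigma^{-2}e^{\beta y/2}\int_{|x-y|-x}^ye^{-zr}dr$. This does not depend on $x$ when $x\ge y$, and it is bounded by $Cye^{(p_1+\delta)y}$ when $|p-p_1|<\delta$. The uniform convergence in (b) follows. For $g=\1_{\{b\}}$ and $p=p_1$ we have $s_g=0$ a.e. and $\|s\|_1\le Cb^{-4\delta}$. So $(u/b)^{p_1}H_{p_1}g(u)\ge1/2$ if $b$ is large.

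Let $g$ be bounded and let $w$ equal $H_pg$ above $b$ and $g$ elsewhere. On $[b,\infty[$ the function $w$ is $C^1$ with a locally absolutely continuous derivative, and $\cL w=\psi(p)w$ a.e. The It\^o formula applies to such functions between the jumps. Hence $e^{-\psi(p)t}w(X_t)$ stopped at $\tau_b$ is a local martingale. We have $|w(u)|\le C(1+u^+)^{\gamma^-}$, and the formula for $X$ gives $\E\sup_{s\le t}(1+X_s^+)^{\gamma^-}\le Ce^{Ct}$. For $\psi(p)>C$ we obtain (c) by letting $t\to\infty$. It extends to unbounded $g$ by truncation. \fdem

\section{Analytic continuation of the Laplace transform}

If $c=0$, the reserve can stay near zero for a long time. The next lemma controls this effect.

\begin{lemm}\label{c0}
If $c=0$, there is $\vartheta\in[0,1[$ such that $\psi(\vartheta)<\psi(p_0)+\alpha$.
\end{lemm}

\pf For $0\le\beta\le2$ take $\vartheta$ close to $\beta/2$. Otherwise put $q_c:=-\alpha$ if $\beta<0$ and $q_c:=\psi(1)-\alpha$ if $\beta>2$. We must show that $\psi(p_0)>q_c$. Let $\zeta$ be the first visit of $X^1$ to $1$ after $T_1$ and let $B(q):=\E[e^{-q\zeta};\zeta<\tau]$. Since
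$$
\phi(1,q)\ge\E[e^{-q\tau};\tau=T_1]+B(q)\phi(1,q),
$$
we have $\phi(1,q)=\infty$ when $B(q)\ge1$. By monotone convergence it suffices to check that $B(q_c)=\infty$.

Let $\beta<0$ and let $k(x)$ be the probability that $X^x$ visits $1$ before ruin. It is bounded away from zero on compact subsets of $]0,\infty[$. Then $B(q_c)\ge\int_0^\infty\E\int_{]0,\infty[}k(S_t+y)\Pi(dy)dt=\infty$, because $S_t\to0$ and $\alpha_2>0$.

Let $\beta>2$. As $\alpha_1>0$, the measure $\P(X^1_{T_1}\in dx,\,T_1\le1)$ dominates a multiple of the Lebesgue measure on $]0,1[$. The paths going from $x$ to $1$ without jumps contribute $\E e^{-\psi(1)\zeta_x}=1/x$, where $\zeta_x$ is the time at which $S$ reaches $1/x$. This function is not integrable at zero. \fdem

\smallskip
If $c=0$, we take $\delta$ in Section \ref{ext} so small that also $\psi(\vartheta)<q_1-\delta+\alpha$. If $c\ne0$, we put $\vartheta:=0$.

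\begin{prop}\label{cont}
(i) The functions $m_u(p):=(p-p_0)^\nu u^p\phi(u,\psi(p))$, $u>b$, extend holomorphically from $p>p_1$ to a common disc centered at $p_1$. As $u\to\infty$, they converge there uniformly to a function $m$ with $m(p_1)>0$. If $p_1=p_0>\beta/2$, then $\nu=1$.

(ii) For every $\theta_0>0$ there is $\delta'\in]0,\delta]$ such that $\phi(x,\cdot)$ extends holomorphically from $\Re q>q_1$ to the $\delta'$-neighborhood $\cU$ of $\{q_1+i\theta:|\theta|\ge\theta_0\}$. On $\cU$ we have $|\phi(x,q)|\le Cx^{-\vartheta}$ for $x\le1$ and $|\phi(x,q)|\le Cx^{-p_1-\delta'}$ for $x\ge1$.
\end{prop}

Since $p_1$ is arbitrary, this contains Theorem \ref{gen}(i).

\smallskip
\pf We observe $X$ at its visits to a fine grid.

{\sl Step 1: one move.} Take a small $\e_0>0$ and $\Sigma:=\{\e_0,\e_0+\ell,\dots,b\}$ with a mesh $\ell<\e_0/2$. Put $E_0:=]0,\e_0[$, $E_1:=]\e_0,b[\setminus\Sigma$, $E_2:=]b,\infty[$, and let $E$ be their union. A move from $x\in E_2$ lasts until $\zeta:=\tau_b$. A move from $x\in]0,b]$ lasts until $\zeta:=T_1\wedge\zeta^0$. Here $\zeta^0$ is the exit time of the diffusion $Y$ from the component of $E$ containing $x$, or from $]x-\ell,x+\ell[$ if $x\in\Sigma$. Put
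$$
Q_pg(x):=\E e^{-\psi(p)\zeta}g(X_\zeta^x)\quad(0<x\le b),\qquad Q_pg(x):=H_pg(x)\quad(x>b).
$$
We use the norm $\sup|g|/\omega$, where $\omega(x)$ equals $1$ on $]-\infty,0]$, $x^{-\vartheta}$ on $]0,1]$ and $x^{-\gamma}$ on $[1,\infty[$. Let $|g|\le\omega$ and $\bar q:=q_1-\delta+\alpha$. For $x\le b$ and $p\in\cO$,
\begin{equation}\label{Q}
|Q_pg(x)|\le\E[e^{-\bar q\zeta^0}|g(Y_{\zeta^0})|;\zeta^0<\infty]+\E\int_0^{\zeta^0}\!\!e^{-\bar qt}\int|g(Y_t+y)|\Pi(dy)dt .
\end{equation}
The first term is zero if $g$ vanishes outside $E$. There are three cases.

Let $x\in[\e_0,b]$. The diffusion is uniformly elliptic on $[\e_0/2,2b]$. For small $\ell$ the first term is bounded, and the Green function of $\bar q-\cL^0$ on an interval of length at most $2\ell$ is $O(\ell)$. As $\int_0^{2b}\int\omega(v+y)\Pi(dy)dv<\infty$, the second term is at most $C(\e_0)\ell$.

Let $x\in E_0$ and $c\ne0$. For small $\e_0$ the drift has a constant sign and modulus at least $|c|/2$, so $\E\zeta^0\le2\e_0/|c|$. By the Markov property, $\E(\zeta^0)^n\le n!(2\e_0/|c|)^n$. Hence the first term is bounded and the second is at most $C\e_0$.

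Let $x\in E_0$ and $c=0$. Since $e^{-\bar qt}Y_t^{-\vartheta}$ is a supermartingale, the first term is at most $x^{-\vartheta}$. With $\bar z:=\psi^{-1}(\bar q)-\beta/2>|\vartheta-\beta/2|$, the Green function of $\bar q-\cL^0$ on the whole half-line is
$$
\frac{(v/x)^{\beta/2}}{\sigma^2\bar zv}e^{-\bar z|\ln(v/x)|}\le\frac Cv(v/x)^\vartheta e^{-\delta_1|\ln(v/x)|}
$$
for some $\delta_1>0$. For $v<1$ we have $v^\vartheta\omega(v+y)\le C(1+y^+)^{\gamma^-}+|1+y/v|^{-\vartheta}$. The integral $\int_0^\infty|1+y/v|^{-\vartheta}e^{-\delta_1|\ln(v/x)|}dv/v$ is bounded in $(x,y)$, because $\vartheta<1$ and the first factor is at most $2$ outside $[|y|/2,2|y|]$. So the second term is at most $Cx^{-\vartheta}$ with $C$ independent of $\e_0$. If $g$ vanishes outside $E_0$, only $|y|<\e_0$ contribute and we gain the factor $\Pi([-\e_0,\e_0])$.

Together with Lemma \ref{H}, this shows that $Q_p$ is holomorphic and uniformly bounded on $\cO$. Consider the blocks $Q^{ij}:=\1_{E_i}Q_p\1_{E_j}$. We have $Q^{22}=0$, and the norms of $Q^{01}$, $Q^{02}$, $Q^{21}$ are bounded independently of $\e_0$ and $\ell$. The norms of $Q^{00}$ and $Q^{20}$ tend to zero with $\e_0$, the latter because $\int_0^{\e_0}\omega\to0$. For fixed $\e_0$, the norms of $Q^{1j}$ tend to zero with $\ell$. Thus the $3\times3$ matrix of norms is dominated by an arbitrarily small perturbation of a fixed nilpotent matrix. We fix $\e_0$ and $\ell$ so that $\sum_n(Q_p\1_E)^n$ converges uniformly on $\cO$.

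{\sl Step 2: the renewal equation.} Let $g_j:=\1_{\{j\}}$ for $j\in\Sigma$ and $g_0:=\1_{]-\infty,0]}$. Put
$$
w_j(\cdot,p):=\sum_{n\ge0}(Q_p\1_E)^nQ_pg_j .
$$
These functions are holomorphic on $\cO$ and bounded by $C\omega$. On $E_2$ we have $w_j=H_p(g_j+\1_Ew_j)$. So they obey the bounds of Lemma \ref{H}(a), and $u^pw_j(u,p)\to\lambda_j(p)$ uniformly near $p_1$.

Let $\zeta^*$ be the first time at which a move ends outside $E$. For large real $q$,
\begin{equation}\label{wj}
w_j(x,\psi^{-1}(q))=\E[e^{-q\zeta^*}g_j(X^x_{\zeta^*});\zeta^*<\infty].
\end{equation}
By Landau's theorem (\cite{Wi}, Th. II.5b), the Laplace transform of a positive measure is singular at its abscissa of convergence, if the latter is finite. Hence the expectation converges and (\ref{wj}) holds for $q=\psi(p)$ with any real $p\in\cO$, $p\ge\beta/2$; at $p=\beta/2$ we use monotone convergence. Consequently, (\ref{wj}) also holds for $\Re q\ge q_1$. The same reasoning applies to $H_pg_b$. Thus $\lambda_j(p_1)\ge0$, and $\lambda_b(p_1)>0$ because $w_b\ge H_pg_b$ at $p_1$.

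The moves do not accumulate in finite time. Indeed, a move from $E$ ends with a jump or outside $E$, and the durations of moves from $\Sigma$ are strictly positive and have finitely many laws. Ruin occurs only at the end of a move. Let $M(p):=(w_j(i,p))_{i,j\in\Sigma}$ and $d(p):=(w_0(i,p))_{i\in\Sigma}$. For real $p\in\cO$, $p\ge\beta/2$, the strong Markov property gives
\begin{equation}\label{ren}
\phi(x,\psi(p))=w_0(x,p)+\sum_{j\in\Sigma}w_j(x,p)\Big(\sum_{n\ge0}M(p)^nd(p)\Big)_j .
\end{equation}
Here $M$ is nonnegative and irreducible, and $d\ge0$ is not zero. So $\phi$ is finite if and only if the Perron root $\varrho(p)$ of $M(p)$ is less than one. Therefore $\varrho(p_1)\le1$, with equality exactly when $p_1=p_0$ and $\nu=1$. Replacing the series by $(I-M)^{-1}d$, we obtain a meromorphic continuation to $\cO$.

{\sl Step 3: proof of (i).} If $\varrho(p_1)<1$, the first two assertions follow from (\ref{ren}). This case is impossible for $p_1=p_0>\beta/2$, since $\varrho<1$ would persist to the left of $p_0$.

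Let $\varrho(p_1)=1$. The entries of $M$ do not increase on $[p_1,\infty[$, so $M'(p_1)\le0$. We claim that $M'_{bb}(p_1)<0$, which is not obvious when $\psi'(p_1)=0$. Fix $u>b+\ell$ so large that
$$
\partial_pw_b(u,p_1)=-u^{-p_1}(\lambda_b(p_1)+o(1))\ln u<0 .
$$
Single out the paths from $b$ whose first move ends at $b+\ell$ and which then reach $u$ before jumping or returning to $b$. They contribute $B(p)w_b(u,p)$ to $M_{bb}(p)$. Both $B>0$ and the remaining contribution are non-increasing in $p\ge p_1$. Hence
$$
M_{bb}(p)-M_{bb}(p_1)\le B(p_1)(w_b(u,p)-w_b(u,p_1)),\qquad p>p_1,
$$
and the claim follows. The Perron root is a simple eigenvalue with strictly positive left and right eigenvectors $l$ and $r$, normalized by $l^\top r=1$. So $\varrho'(p_1)=l^\top M'(p_1)r<0$, and $(I-M)^{-1}$ has a simple pole at $p_1$ with the strictly positive residue $rl^\top/|\varrho'(p_1)|$. Now (i) follows from (\ref{ren}).

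{\sl Step 4: proof of (ii).} For neighbors $i,j\in\Sigma$, the measure with transform $M_{ij}$ has a nonzero absolutely continuous component, which comes from the exit time of $Y$. By the Riemann--Lebesgue lemma, the matrices $M(\psi^{-1}(q_1+i\theta))$, $|\theta|\ge\theta_0$, are dominated in modulus by one matrix $\tilde M\le M(p_1)$ with $\tilde M\ne M(p_1)$. By the Perron--Frobenius theorem its spectral radius is less than one. So $(I-M)^{-1}$ is bounded on these two half-lines. On a uniform neighborhood of them, $\psi^{-1}(q)\in\cO$, the difference $\Re\psi^{-1}(q)-p_1$ is bounded below by a positive number, and $M$ is bounded and holomorphic in $q$. Then $M$ is Lipschitz on a smaller neighborhood, and $(I-M)^{-1}$ is bounded on $\cU$ for small $\delta'$. It remains to use (\ref{ren}) and Lemma \ref{H}(a). \fdem

\smallskip\noindent
{\sl Remark.} Both values of $\nu$ occur in the model of \cite{KPu}. For $\beta=0$ we have $p_0=0$ and $\nu=0$. If $c=0$, $\beta\notin[0,2]$ and $\alpha$ is small, Lemma \ref{c0} gives $p_0>\beta/2$, so that $\nu=1$.

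\section{Regularity of the law of the ruin time}

Put $Jw(u):=\int w(u+y)\1_{\{u+y>0\}}\Pi(dy)$ and $\bar\Pi(u):=\Pi(]-\infty,-u])$. Let $\Re q>0$. Apply the Markov property at the minimum of $T_1$ and the exit time of $Y$ from a compact subinterval of $]0,\infty[$. It shows that $w=\phi(\cdot,q)$ is continuous and solves, in the sense of distributions, the integro-differential equation (IDE)
\begin{equation}\label{ide}
\cL^0w+Jw-(\alpha+q)w=s_0
\end{equation}
with $s_0=-\bar\Pi$. The part $\phi^c$ of $\phi$ corresponding to ruin between jump instants solves it with $s_0=0$. For $\gamma'$ as in (\ref{J}) put
$$
N(w):=\int_0^1|w(u)|du+\sup_{u\ge1}u^{\gamma'}|w(u)| .
$$

\begin{lemm}\label{hf}
Let $\Re q$ be bounded and let $\theta:=\Im q$ be large in modulus. Let $w$ be a continuous solution of (\ref{ide}) with $N(w)<\infty$.

(i) We have $\sup_{u\ge1}u^{\gamma'}|w(u)|\le C|\theta|^{-1/2}(N(w)+N(s_0))$.

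(ii) Suppose that $|s_0|\le\bar\Pi$, $N(w)\le C_0$ and, if $c\ne0$, that $|w|\le C_0$ on $]0,1]$. Then $N(w)\le C|\theta|^{-2/3}$.
\end{lemm}

\pf Put $s:=\cL^0w-qw=s_0+\alpha w-Jw$ and $z:=\psi^{-1}(q)-\beta/2$. Then $\Re z\ge|z|/2$ and $|z|$ is of order $|\theta|^{1/2}$. Multiply $w(v)$ and $s(v)$ by $v^{\beta/2}e^{-c/(\sigma^2v)}$ and pass to the variable $x=\ln v$. The equation becomes $\tilde w''-z^2\tilde w=V\tilde w+2\sigma^{-2}\tilde s$, where $V$ is bounded for $v\ge1/2$ and vanishes if $c=0$. Test it against $\chi(x-\ln u)e^{-z|x-\ln u|}/(2z)$, with a smooth $\chi$ equal to one on $[-1/2,1/2]$ and supported in $]-\ln2,\ln2[$. We get
\begin{equation}\label{pt}
|w(u)|\le\frac C{|z|}\int_{u/2}^{2u}e^{-|z||\ln(v/u)|/4}(|s(v)|+|w(v)|)\frac{dv}v
\end{equation}
for $u\ge1$, and for all $u>0$ if $c=0$.

For $u\ge1$ we have $\int_{u/2}^{2u}|Jw|dv/v\le Cu^{-\gamma'}N(w)$. For the restriction of $w$ to $[1,\infty[$ this is (\ref{J}). The restriction to $]0,1[$ contributes at most $2N(w)\Pi(]-\infty,1-u/2])$, and (\ref{J}) applies again. This proves (i). If $|s_0|\le\bar\Pi$, we use instead the pointwise bound $\bar\Pi(v)\le C(1+v)^{-\gamma'}$ and obtain
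$$
\sup_{u\ge1}u^{\gamma'}|w(u)|\le C|\theta|^{-1/2}N(w)+C|\theta|^{-1}.
$$
So (ii) reduces to the inequality $\int_0^1|w|\le C|\theta|^{-2/3}$. If $c=0$, integration of (\ref{pt}) gives $\int_0^1|w|\le C|\theta|^{-1}\int_0^2(|s|+|w|)\le C|\theta|^{-1}$.

Let $c\ne0$. On $]0,4]$ the function $w$ is bounded and
$$
\tfrac12\sigma^2(v^2w')'+((a-\sigma^2)v+c)w'-i\theta w=O(1).
$$
Take a cut-off $\chi$ equal to one on $[\e_1,2]$, supported in $[\e_1/2,4]$, with $|\chi'|\le C/v$; then $\int|\chi'|\le C$. Multiply the equation by $\chi^2\bar w$, integrate by parts and take the real part, using $2\Re(w'\bar w)=(|w|^2)'$. This gives $\|\chi vw'\|_{L^2}^2\le C\|\chi vw'\|_{L^2}+C$. Letting $\e_1\to0$, we get $\int_0^2v^2|w'|^2\le C$.

Now let $\chi$ be such a cut-off equal to one on $[\e_1,1]$ and supported in $[\e_1/2,2]$. Multiply by $\chi^2v^2\bar w$ and take the imaginary part. Since $|(\chi^2v^2)'|\le C\chi v$,
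$$
|\theta|\,\|\chi vw\|_{L^2}^2\le C\int_0^2(v|w'|+1)\chi v|w|\,dv\le C\|\chi vw\|_{L^2}.
$$
Thus $\int_0^1v^2|w|^2\le C\theta^{-2}$. By the Cauchy--Schwarz inequality, $\int_0^1|w|\le Cy+Cy^{-1/2}|\theta|^{-1}$ for every $y\in]0,1[$. Take $y=|\theta|^{-2/3}$. \fdem

\begin{coro}\label{reg}
(i) For $u\ge1$ the law of $\tau^u$ has a continuous density $f(u,\cdot)$ on $]0,\infty[$. Its part $f^c(u,\cdot)$ corresponding to ruin between jumps is continuous, and $f^c(1,t)\le Ce^{2t}$.

(ii) In Proposition \ref{cont}(ii), for $u\ge1$, $|\Re q-q_1|\le\delta'/4$ and $|\Im q|\ge\theta_0$,
$$
|\partial_q\phi(u,q)|+|\partial_q^2\phi(u,q)|\le C|\Im q|^{-7/6}u^{-p_1-\delta'}.
$$
\end{coro}

\pf (ii) Equation (\ref{ide}) extends to $q\in\cU$ by analyticity, and continuity in $u$ extends by the Vitali theorem. Lemma \ref{hf}(ii) with $\gamma'=p_1+\delta'$ gives $N(\phi)\le C|\theta|^{-2/3}$. By the Cauchy formula the same holds for $\partial_q\phi$ in a smaller neighborhood. This derivative solves (\ref{ide}) with $s_0=\phi$, so Lemma \ref{hf}(i) gives the required bound for it. The Cauchy formula then bounds $\partial_q^2\phi$.

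(i) Repeat this argument with $\gamma'=0$ in the strip $1<\Re q<3$, where $|\phi|\le1$. It shows that $te^{-2t}\P(\tau\in dt)$ has an integrable Fourier transform. For $\phi^c$ we have $s_0=0$, and the lemma gives directly $|\phi^c(u,2+i\theta)|\le C|\theta|^{-7/6}$. \fdem

\section{Asymptotic analysis: logarithmic and longer horizons}\label{long}

\noindent{\sl Proof of Theorem \ref{gen}(ii).} It suffices to consider sequences $(u,t)$ with $u\to\infty$ and $\hat p:=p(u,t)\vee p_0\to p_1\in\cI$. Then $t\to\infty$. Put $L:=\ln u$ and $q^*:=\psi(\hat p)+1/t>\psi(p_0)$. Define $\tilde h$ and $g$ by
$$
\tilde h(s):=e^{-q^*s}h_\nu(L,s)=u^{-\hat p}e^{-s/t}g(s),\qquad s>0,
$$
and by zero for $s\le0$. We first check that
\begin{equation}\label{g}
\begin{gathered}
g(t-s)/g(t)\to1\ \hbox{ for fixed }s,\qquad \sup_{s\ge t/2}g(s)\le Cg(t),\\
1+\int_0^tg(s)ds=o(t^{3/2}g(t)).
\end{gathered}
\end{equation}
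Let $v:=\psi'(\hat p)$, which is bounded. If $\nu=0$, then $p_0=\beta/2$ or $p_0\notin\cI$, so that $v=L/t$. By (\ref{tilt}), $g(s)=(L/s)n_s(v(t-s))$. This is a probability density, and $t^{3/2}g(t)=L/(\sigma\sqrt{2\pi})\to\infty$. So (\ref{g}) holds.

If $\nu=1$, put $d:=\hat p-p_0$. By (\ref{h1}) and (\ref{tilt}),
$$
g(s)=\sigma^2n_s(L-vs)+\psi'(p_0)\int_0^\infty e^{-dy}n_s(L+y-vs)dy .
$$
Let $B(s):=s^{-1/2}+\psi'(p_0)\min\{1,1/(d\sqrt s)\}$. Then $g\le CB$. For $s\ge1$ we have $|\partial_sn_s(y-vs)|\le Cs^{-1/2}n_{2s}(y-vs)$, whence $|g'(s)|\le Cs^{-1/2}B(s)$. Also $g(t)\ge B(t)/C$. This is clear if $v=L/t$; otherwise $d=0$, $v=\psi'(p_0)>L/t$ and $g(t)\ge\psi'(p_0)/2>0$. Since $B(s)$ decreases and $\sqrt sB(s)$ does not decrease, $\int_0^tg\le CtB(t)$, and (\ref{g}) follows.

Take $\theta_0$ so small that, eventually, $p(\theta):=\psi^{-1}(q^*+i\theta)$ stays in a compact part of the disc of Proposition \ref{cont}(i) for $|\theta|\le2\theta_0$. Let $\chi$ be smooth, equal to one on $[-\theta_0,\theta_0]$ and supported in $[-2\theta_0,2\theta_0]$. The Fourier transform of $\tilde h$ is $u^{-p(\theta)}(p(\theta)-p_0)^{-\nu}$, and that of $e^{-q^*s}f(u,s)$ is
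$$
\phi(u,q^*+i\theta)=\chi(\theta)m_u(p(\theta))\frac{u^{-p(\theta)}}{(p(\theta)-p_0)^\nu}+(1-\chi(\theta))\phi(u,q^*+i\theta).
$$
By Corollary \ref{reg}(ii), the second derivative of the last term has $L^1$-norm $O(u^{-p_1-\delta'})$. Let $\Xi$ be the inverse Fourier transform of $\chi(\theta)m_u(p(\theta))$. Then
$$
|e^{-q^*t}f(u,t)-\Xi*\tilde h(t)|\le Cu^{-p_1-\delta'}t^{-2}=o(\tilde h(t)).
$$
The first two derivatives of $\chi(\theta)m_u(p(\theta))$ are uniformly $O(|\theta|^{-1/2})$ and $O(|\theta|^{-3/2})$. Integrating by parts once, and once more on $|\theta|>1/|s|$, we get $|\Xi(s)|\le C(1+|s|)^{-3/2}$. Besides, $\int\Xi=m_u(p(0))\to m(p_1)$.

In the integral $\int\Xi(s)\tilde h(t-s)ds$, the range $s>t/2$ contributes at most $Ct^{-3/2}\int_0^t\tilde h=o(\tilde h(t))$. On the range $s\le t/2$ we use (\ref{g}) and dominated convergence. The result is $\Xi*\tilde h(t)=(m(p_1)+o(1))\tilde h(t)$, which proves (\ref{loc}). \fdem

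\medskip
\noindent{\sl Proof of Theorem \ref{gen}(iii).} Let $u\to\infty$ and $p(u,T)\vee\beta^+\to p_1\in[\beta^+,\bar p]$. Since $\phi(1,0)\le1$, part (i) shows that either $p_0<\beta^+$, or $\beta=p_0=\nu=0$. Note that
$$
e^{p_0y}h_0(L+y,t)/h_0(L,t)=(1+y/L)e^{-(p(u,t)-p_0)y-y^2/(2\sigma^2t)}.
$$
So $h_1\sim h_0/(p(u,t)-p_0)$ when $p(u,t)$ stays in a compact subset of $]p_0,\infty[$. Hence, for small $\e_1>0$,
\begin{equation}\label{Kh}
f(u,t)\sim K(p(u,t))h_0(L,t)\quad\hbox{uniformly for }|p(u,t)-p_1|\le\e_1 .
\end{equation}
By the continuity of $K$, it remains to show that the other $t\le T$ contribute $o(\Psi_0(u,T))$ both to $\Psi$ and to $\Psi_0$.

For $p>\beta/2$ put $t_p:=L/\psi'(p)$ and $\iota(p):=p-\psi(p)/\psi'(p)$. The derivative of $\iota$ has the sign of $\psi$, so $\iota$ strictly decreases to the left of $\beta^+$ and strictly increases to the right. For every $p>p_1$, eventually
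$$
\Psi_0(u,T)\ge\int_{t_p-1}^{t_p}h_0(L,t)dt=u^{-\iota(p)+o(1)}.
$$
For $p=p_1+\e_1$, the Chebyshev inequality gives
$$
\P(\tau\le t_p)\le e^{\psi(p)t_p}\phi(u,\psi(p))\le Cu^{-\iota(p)}=o(\Psi_0(u,T)).
$$
Times $t\le T$ with $p(u,t)<p_1-\e_1$ occur for large $u$ only if $p_1=\beta^+$ and $\beta\ne0$. Then $\psi(p)<0$ at $p=p_1-\e_1$, and the same bound holds for $\P(t_p\le\tau<\infty)$. Both estimates also apply to $h_0$, whose Laplace transform is $u^{-p}$.

Finally, let $\beta\le0$. The case $T=\infty$ gives $\inf_u\Psi(u)=K(0)>0$, and (\ref{01}) implies that $\tau<\infty$ a.s. \fdem

\section{Exponential claims: from the IDE to a second order ODE}

From now on $\alpha_1>0$ and the claims are exponential with mean one, so that $r_1=\infty$.

\smallskip\noindent
{\sl Proof of Theorem \ref{main}(i).} Put $q:=\psi(p)\ge0$. Since $p>\beta/2$ and $\Lambda(s)=O(|s|^\e)$ at zero, the Volterra equation
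$$
v_0(s)=s^p-\frac1{\psi'(p)}\int_0^s\big((s/r)^p-(s/r)^{\beta-p}\big)\Lambda(r)v_0(r)\frac{dr}r
$$
is solved by iteration near zero. This gives $v_0$, with $v_0'(s)=O(|s|^{p-1})$. The point $1$ is a regular singular point of (\ref{ode}) with exponents $0$ and $1$, which gives $v_1$. In the variable $\sqrt s$, the normalized equation has bounded coefficients at infinity. So $v_j$ and $v_j'$ are $O(e^{C\sqrt{|s|}})$ along the paths of integration, and $U_0$, $U_1$ are well defined and smooth. The functions $w_j:=U_j+U_j'$ satisfy, as $x\to\infty$,
\begin{equation}\label{w01}
\begin{split}
w_0(x)&=\Re\int_0^{\infty e^{i\pi/4}}e^{-sx}v_0(s)\frac{ds}s\sim\Gamma(p)x^{-p},\\
w_1(x)&=-\int_1^\infty e^{-sx}v_1(s)\frac{ds}s\sim-x^{-2}e^{-x}.
\end{split}
\end{equation}
In particular, they are linearly independent on every half-line.

Write (\ref{ode}) as $\frac12\sigma^2(sv)''-av'+(\Lambda-q)v/s=0$. Integration by parts shows that
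$$
\int e^{-sx}\big(\tfrac12\sigma^2x^2s^2-axs+\Lambda(s)-q\big)v_j(s)\frac{ds}s
$$
reduces to a boundary term. This term is zero for $j=0$, because $p>0$, and it is $\frac12\sigma^2e^{-x}$ for $j=1$. The first summand of $U_1$ compensates for it. Therefore every real linear combination $U$ of $U_0$ and $U_1$, with $w:=U+U'$, satisfies
\begin{equation}\label{wU}
\cL^0w(x)+\int_{]0,\infty[}(w(x+y)-w(x))\Pi(dy)+\alpha_1(U(x)-w(x))=qw(x).
\end{equation}

Fix $b>0$ and redefine $w$ on $]-\infty,b[$ as the constant $U(b)$. Since $(e^xU)'=e^xw$ above $b$, we have $\int_0^\infty w(x-y)e^{-y}dy=U(x)$ for $x>b$. So (\ref{wU}) says that $\cL w=qw$ on $]b,\infty[$. The function $w$ is bounded and vanishes at $+\infty$, and $X_t\to\infty$ on $\{\tau=\infty\}$ by (\ref{01}). The It\^o formula gives, for $u>b$,
$$
w(u)=\E\big[e^{-q\tau_b}\big(U(b)+U'(b)\1_{\{X_{\tau_b}=b\}}\big);\tau_b<\infty\big].
$$
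If $U(b)=U'(b)=0$, then $w=0$ on $]b,\infty[$ and the combination is trivial. Hence $\Delta(b)\ne0$. Choosing $U(b)=1$ and $U'(b)=0$, we get
$$
\E[e^{-q\tau_b};\tau_b<\infty]=\frac{U_1'(b)}{\Delta(b)}w_0(u)-\frac{U_0'(b)}{\Delta(b)}w_1(u),\qquad u>b .
$$
Let $b\downarrow0$. Then $\tau_b\uparrow\tau$ by the quasi-left continuity of $X$. On $\{\tau=\infty\}$ we have $X_t\to\infty$, so that $\tau_b=\infty$ for small $b$. Thus the left-hand side tends to $\phi(u,q)$ for every $u$. By linear independence both coefficients converge, and (\ref{exact}) follows. The equality $K(p)=\Gamma(p)k_0(p)$ comes from (\ref{w01}). The remaining assertions are in Theorem \ref{gen}. \fdem

\section{Asymptotic analysis: short horizons}

The next result shows that early ruin is caused by a fall of the price followed by a single claim. Put $F(u,t):=\E e^{-uS_t}$.

\begin{prop}\label{short}
If $u\to\infty$, $t>0$ and $t/\ln u\to0$, then $f(u,t)\sim\alpha_1F(u,t)$.
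\end{prop}

\pf Define $p>0$ by $\ln p+t\psi'(p)=\ln u$. Then $p\to\infty$. Put
$$
D(s):=\Gamma(p)u^{-p}e^{s\psi(p)}(s+1/p)^{-1/2},\qquad s>0 .
$$
The constants below do not depend on $u$, $t$, $p$, $s$.

{\sl Step 1: the size of $F$.} Let $\pi_p(x):=e^{px-e^x}/\Gamma(p)$. This is a probability density, and $e^{-y}=\Gamma(p)y^{-p}\pi_p(\ln y)$. By (\ref{tilt}),
\begin{equation}\label{F}
F(u,s)=\Gamma(p)u^{-p}e^{s\psi(p)}\E\pi_p(\ln u-s\psi'(p)+\sigma W_s).
\end{equation}
By the Stirling formula, $\pi_p\le C\sqrt p$, and $\pi_p(\ln p+y)\ge\sqrt p/C$ for $|y|\le p^{-1/2}$. So $\E\pi_p(x+\sigma W_s)\le C(s+1/p)^{-1/2}$ for all $x$, with a matching lower bound at $x=\ln p$. Therefore
\begin{equation}\label{FD}
F(u,t)\ge D(t)/C,\qquad F(2u,s)\le C2^{-p}D(s).
\end{equation}

{\sl Step 2: an upper comparison.} Let $\underline X\le X$ be the reserve driven by $\underline P_s:=-|c|s-\sum_{i\le N_s}\xi_i^-$ and not stopped at ruin. Let $\zeta$ and $\zeta'$ be standard exponential variables, independent of each other and of everything else. We claim that for $y\in\{1/2,1\}$ and all $s>0$,
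\begin{equation}\label{V}
V_y(u,s):=\P(\underline X^u_s<y\zeta)\le F(u/y,s)+Cp^{-1/2}D(s).
\end{equation}
By time reversal, $V_y(u,s)=\P(Z_s>u)$ for the Markov process
$$
Z_s:=S_s^{-1}\Big(y\zeta-\int_0^sS_rd\underline P_r\Big).
$$
Let $\Theta(r,x):=\P(xS_r^{-1}>u)$. By (\ref{tilt}), $0\le\Theta_x(r,x)\le Cr^{-1/2}x^{p-1}u^{-p}e^{r\psi(p)}$. Apply the It\^o formula to $\Theta(s-r,Z_r)$ and use the identity $\E g(x+\zeta')-g(x)=\E g'(x+\zeta')$. We get
\begin{align}
V_y(u,s)-F(u/y,s)&=\int_0^s\E\big[|c|\Theta_x(s-r,Z_r)+\alpha_1\Theta_x(s-r,Z_r+\zeta')\big]dr\nonumber\\
&\le Cu^{-p}\int_0^s\frac{e^{(s-r)\psi(p)}}{\sqrt{s-r}}\E(Z_r+\zeta')^{p-1}dr.\label{Duh}
\end{align}

It suffices to estimate the moments for $y=1$. For real $k\ge0$ put $A_k(r):=\E Z_r^k/\Gamma(k+1)$ and $B_k(r):=\E(Z_r+\zeta')^k/\Gamma(k+1)$. For $k\ge1$ the same identity gives
$$
B_k=A_k+B_{k-1},\qquad A_k'\le\psi(k)A_k+(|c|+\alpha_1)B_{k-1},\qquad A_k(0)=1 .
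$$
Let $\underline k:=\beta^++1$. Choose $\bar k\ge\underline k+1$ so that $(|c|+\alpha_1)\sum_{1\le j\le k}2/(\sigma^2jk)\le1/2$ for $k\ge\bar k$. The variable $Z_r$ has the law of $\zeta S_r^{-1}-\int_0^rS^{-1}d\underline P$. Split this integral into unit intervals and apply the Minkowski inequality. As $\psi(\underline k)>0$, we find $C_0\ge2$ with $A_k(r)\le B_k(r)\le C_0e^{r\psi(k)}$ for $k\in[\underline k,\bar k]$.

The bound $A_k(r)\le C_0e^{r\psi(k)}$ extends to $k>\bar k$ by induction in unit steps. Indeed, let $n$ be the integer part of $k-\underline k$. Then $B_{k-1}=A_{k-1}+\dots+A_{k-n+1}+B_{k-n}$, and $\psi(k)-\psi(k-j)\ge\sigma^2jk/2$ for $j\le n$. Hence
\begin{equation}\label{B}
B_{k-1}(r)\le C_0e^{r\psi(k)}\sum_{1\le j\le k}e^{-\sigma^2jkr/2},
\end{equation}
and the differential inequality gives $e^{-r\psi(k)}A_k(r)\le1+C_0/2\le C_0$.

Insert (\ref{B}) with $k=p$ into (\ref{Duh}). We have
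$$
\int_0^se^{-\lambda r}(s-r)^{-1/2}dr\le C\min\{\lambda^{-1/2},\lambda^{-1}s^{-1/2}\},
$$
so the resulting sum over $j$ is at most
$$
C\min\{1,p^{-1}s^{-1/2}\ln p\}\le Cp^{-1/2}(s+1/p)^{-1/2}.
$$
This proves (\ref{V}).

Once negative, $\underline X$ stays negative, and $\underline X^1\le S$. It follows that $\inf_{r\ge0}V_{1/2}(1,r)>0$. The strong Markov property at $\tau_1=\inf\{r:X_r\le1\}$, together with (\ref{V}) and (\ref{FD}), gives
\begin{equation}\label{tau1}
\P(\tau_1\le s)\le CV_{1/2}(u,s)\le Cp^{-1/2}D(s),\qquad s>0.
\end{equation}

{\sl Step 3: ruin by a claim.} By the compensation formula and continuity in $t$,
$$
f(u,t)-f^c(u,t)=\alpha_1\E[e^{-X_t};\tau>t].
$$
The expectation is at most $V_1(u,t)\le(1+o(1))F(u,t)$. It is at least $\E e^{-\overline X_t}-\P(\tau_1\le t)$, where $\overline X\ge X^+$ is the reserve driven by $|c|s+\sum_{i\le N_s}\xi_i^+$. Conditioning on $W$ and using $\int_{]0,\infty[}(1-e^{-xy})\Pi(dy)\le Cx^\e$, we get
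$$
F(u,t)-\E e^{-\overline X_t}\le C\sum_{k\in\{\e,1\}}\int_0^t\E\big[e^{-uS_t}(S_t/S_r)^k\big]dr .
$$
Write $e^{-uS_t}$ through $\pi_p$ and change the measure by $S_r^{-p}(S_t/S_r)^{k-p}$, suitably normalized. The variance of $\ln S_t$ does not change. As in Step 1, the integrand is at most $CD(t)e^{-(t-r)(\psi(p)-\psi(p-k))}$, and the sum is $O(D(t)/p)$. By (\ref{FD}) and (\ref{tau1}), $f-f^c\sim\alpha_1F$.

{\sl Step 4: ruin between jumps.} This is possible only if $c<0$. If $X^x$ is ruined in this way at time $r$, then $x=-\int_0^rS^{-1}dP$. The right-hand side is piecewise $C^1$ in $r$ with the derivative $|c|S_r^{-1}$. Hence, for a starting point uniform on $]0,1[$, the density of such ruin is at most $|c|\E S_r^{-1}\le Ce^{Cr}$. For the starting point $1$ the same bound holds by Corollary \ref{reg}(i).

The level $1$ is crossed either continuously or by a claim. In the second case the undershoot is standard exponential and independent of $\tau_1$. Therefore
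\begin{align*}
f^c(u,t)&\le C\E[e^{C(t-\tau_1)};\tau_1\le t]\\
&\le C\P(\tau_1\le t)+C\int_0^te^{C(t-s)}\P(\tau_1\le s)ds .
\end{align*}
Since $(\ln D)'\ge\psi(p)-p/2\to\infty$, the bound (\ref{tau1}) gives $f^c(u,t)\le Cp^{-1/2}D(t)=o(F(u,t))$. \fdem

\medskip\noindent
{\sl Proof of Theorems \ref{dens} and \ref{main}(ii).} Let $p=p(u,t)$ stay in a compact subset of $]\beta^+,\infty[$. Formula (\ref{F}) holds for every $p>0$, and the expectation in it is now equivalent to $n_t(0)$. By (\ref{tilt}) and (\ref{Kh}),
\begin{equation}\label{match}
F(u,t)\sim\frac{\Gamma(p)}{\psi'(p)}h_0(\ln u,t),\qquad f(u,t)\sim R(p)F(u,t).
\end{equation}
Given $p_n\to\infty$, choose $u_n\to\infty$ so fast that the second relation holds along $(u_n,t_n)$, where $t_n:=\ln u_n/\psi'(p_n)$. Comparison with Proposition \ref{short} shows that $R(p_n)\to\alpha_1$.

To prove uniformity it suffices to consider sequences along which $p(u,t)$, respectively $p(u,T)$, has a limit in $[\beta/2,\infty]$. If the limit is infinite, Theorem \ref{dens} follows from Proposition \ref{short}. That proposition then holds uniformly in $t\le T$, and integration gives Theorem \ref{main}(ii).

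Let the limit be finite. Theorem \ref{dens} follows from (\ref{loc}) and (\ref{match}), since $p_0\ge\beta/2>-r_2$. The first line of the formula in Theorem \ref{main}(ii) is Theorem \ref{gen}(iii). For the second, let $p(u,T)\to p_1\ge\beta^++1$. By (\ref{F}), $\int_0^{t_p}F(u,s)ds\le C_pu^{-\iota(p)}$ for $p>p_1$, and this is $o(\Psi_0(u,T))$ as in Section \ref{long}. So (\ref{match}) gives
$$
R(p_1)\int_0^TF(u,t)dt\sim K(p_1)\Psi_0(u,T),
$$
and Theorem \ref{gen}(iii) completes the proof. \fdem

\end{document}
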